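\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cls}{\mathscr{C}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\execd}{D-BSP$(p,\bg,\bl)$}

\title{Tight Optimality Theorems for Network-Oblivious Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimality theorem of Bilardi, Pietracaprina, Pucci, Scquizzato and Silvestri transfers the optimality of a static network-oblivious algorithm from a two-parameter evaluation model to the hierarchical D-BSP model. It loses a constant factor under a balance condition called wiseness, and a factor $O(\log^2 p)$ on $p$ processors under a weaker condition called fullness. We show that neither condition is needed. If messages are routed through suitable relays, every static algorithm that is $\beta$-optimal in the evaluation model is $\beta/36$-optimal on the D-BSP, for the same ranges of parameters, provided that these allow a barrier to cost as much as one message. We then drop the restriction to static algorithms. A deterministic online protocol that ignores all bandwidths and latencies loses a factor $O(\log p)$ for arbitrary algorithms, on a wider class of machines. This is best possible: ignoring the parameters, widening the class of machines, and admitting non-static algorithms each force a loss of $\Omega(\log p)$.
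\end{abstract}

\section{Introduction}\label{sec:intro}

The time that a parallel algorithm spends communicating depends on the bandwidth and the latency available at every scale of the machine. Models such as the Decomposable BSP (D-BSP)~\cite{TK96,BPP07} describe these scales with a logarithmic number of parameters, and designing an algorithm for all their values is a burdensome task. One would rather analyze the algorithm in a flat model such as BSP~\cite{Val90} and let a general theorem take care of the hierarchy, as is done for memories in the theory of cache-oblivious algorithms~\cite{FLPR12}.

The network-oblivious framework of Bilardi, Pietracaprina, Pucci, Scquizzato and Silvestri~\cite{BPPSS}, which originates in~\cite{BPPS07}, offers such a theorem. An algorithm is written for a number of virtual processors that depends only on the input size, and is analyzed in a flat \emph{evaluation model}. Suppose that it is $\beta$-optimal there, that is, within a factor $1/\beta$ of the best algorithm in some class. The \emph{optimality theorem} of~\cite{BPPSS} states that it is $\alpha\beta/(1+\alpha)$-optimal on the $p$-processor D-BSP, where the \emph{wiseness} $\alpha$ measures how balanced its communication is and can be of order $1/p$. A second theorem in~\cite{BPPSS} reroutes messages through the cluster hierarchy and obtains the factor $\Theta(\beta/((1+1/\gamma)\log^2p))$, where the \emph{fullness} $\gamma$ measures the traffic per superstep. One logarithm is saved if the machine parameters decrease geometrically. Both theorems apply only to \emph{static} algorithms, whose communication depends on the input size alone, and to machines whose latency--bandwidth products are monotone. Weakening wiseness and fullness, and covering more algorithms, are posed there as open problems. We know of no later improvement of either theorem.

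This paper gives tight answers to both problems. Our main result (Theorem~\ref{thm:static}) removes wiseness and fullness at a constant loss. It requires only that the range of latencies on which the algorithm is optimal allow a barrier to cost about as much as a message. For smaller ranges some fullness is necessary, and we determine how much. The routes used in this result are computed in advance from the communication pattern and the bandwidths.

Our second result (Theorem~\ref{thm:general}) dispenses with the remaining restrictions. Like the protocol of~\cite{BPPSS}, its protocol is deterministic, online, and unaware of bandwidths and latencies. It loses $O(\log p)$ instead of $O(\log^2p)$, applies to non-static algorithms, and needs no monotonicity of the latency--bandwidth products. A constant loss is impossible in this generality: each of three relaxations costs $\Omega(\log p)$ by itself (Theorem~\ref{thm:lower}), and deterministic online routing by itself costs $\Omega(\log p/\log\log p)$ (Theorem~\ref{thm:online}).

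Several of our tools come from earlier work. Spreading messages over growing clusters and gathering them in shrinking ones is the strategy of~\cite{BPP07,BPPSS}. Random relays go back to Valiant and Brebner~\cite{VB81} and, along a tree of clusters, to Maggs et al.~\cite{MMVW97} and R\"acke~\cite{Rac02}. Measuring a set of messages by the loads of nested cuts is familiar from fat-trees~\cite{Lei85}. Our online lower bound adapts the argument of Cook, Dwork and Reischuk~\cite{CDR86}; see~\cite{MR98} for other lower bounds on BSP. What we add is a weighted sum of cut loads to which flat optimality transfers without any balance condition, a choice of relay levels that attains this sum, and a way of computing relays online with a constant number of supersteps per level on average. Related work on specific problems includes the oblivious algorithms of Chowdhury et al.~\cite{CRSB13} and the topology-aware algorithms of Hu et al.~\cite{HKB20}.

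Section~\ref{sec:framework} recalls the models. Section~\ref{sec:static} treats static algorithms and Section~\ref{sec:general} arbitrary ones. The lower bounds are in Section~\ref{sec:limits}, and Section~\ref{sec:concl} lists some remaining questions.

\section{The Framework}\label{sec:framework}

We use the models of~\cite{BPPSS}. Let $p=2^m$ with $m\ge1$. The machine $M(p)$ has processors $\mathrm P_0,\dots,\mathrm P_{p-1}$ with unbounded local memories. For $0\le j\le m$, a \emph{$j$-cluster} is a set of $p/2^j$ processors whose indices share their $j$ leading bits. An execution is a sequence of supersteps, possibly followed by local computation. Each superstep $s$ has a label $i_s\in[0,m)$, common to all processors, and its messages stay within $i_s$-clusters. Its \emph{degree} is the largest number of messages sent, or received, by a processor, and it is \emph{silent} if the degree is zero. A message has $O(1)$ words, and a word can hold a processor index or a count of messages. Local computation is not charged. An algorithm is \emph{static} if its labels, and the multiset of source--destination pairs of each superstep, depend only on the input size $n$.

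The \emph{folding} of an algorithm on $M(2^j)$ assigns each $j$-cluster to one processor. Messages internal to a $j$-cluster, and supersteps with label at least $j$, become local computation. Let $h^s(2^j)$ be the degree of $s$ after folding, that is, the largest number of messages that leave, or enter, a $j$-cluster. A \emph{network-oblivious} algorithm is written for $M(v(n))$ and runs on $p\le v(n)$ processors by folding.

The costs of an algorithm $\B$ on the evaluation model $M(2^j,\sigma)$ and on \execd\ are
\[
H_\B(n,2^j,\sigma)=\max_{|I|=n}\sum_{s:\,i_s<j}\bigl(h^s(2^j)+\sigma\bigr),
\qquad
D_\B=\max_{|I|=n}\sum_s\bigl(g_{i_s}h^s(p)+\ell_{i_s}\bigr),
\]
where the sums range over the supersteps executed on input $I$. Throughout, $g_0\ge\dots\ge g_{m-1}>0$ and $\ell_0\ge\dots\ge\ell_{m-1}\ge0$. We write $\rho_i=\ell_i/g_i$ for $i<m$. We also set $g_m=\ell_m=0$ and
\[
\Delta g_j=g_{j-1}-g_j,\qquad \Delta\ell_j=\ell_{j-1}-\ell_j\qquad(1\le j\le m).
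\]

The symbol $\cls$ denotes a class of algorithms for one problem, closed under folding on two or more processors. Its members may be tuned to the machine. An algorithm is \emph{$\beta$-optimal} on a machine with respect to $\cls$ if, for every $n$, its cost is at most $1/\beta$ times that of every member of $\cls$ for that machine.

A \emph{protocol} executes an algorithm by replacing each superstep with a sequence of supersteps that deliver the same messages before the next one begins. A protocol message carries at most one original message, which is indivisible, and $O(1)$ words of control information. A protocol is \emph{online} if all that a processor initially knows about a superstep is its label and its own outgoing messages. We state our results as inequalities between communication times. They are optimality statements within $\cls$ whenever the rerouted algorithm belongs to $\cls$, as is assumed in~\cite[Section~5]{BPPSS}.

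It is convenient to normalize degrees by cluster size. For a fixed input and $1\le j\le m$, let
\[
u^s_j=\frac{2^j}{p}\,h^s(2^j),\qquad
U_\B(j)=\sum_s u^s_j,\qquad
N_\B(j)=|\{s:i_s<j\}|.
\]
We have $u^s_j=0$ for $j\le i_s$. A message that leaves (enters) a cluster leaves (enters) one of its halves, so
\begin{equation}\label{eq:mono}
u^s_1\le u^s_2\le\dots\le u^s_m=h^s(p).
\end{equation}
Moreover, for $\psi\ge0$,
\begin{equation}\label{eq:H}
H_\B\bigl(n,2^j,\psi p/2^j\bigr)=\frac{p}{2^j}\max_{|I|=n}\bigl(U_\B(j)+\psi N_\B(j)\bigr).
\end{equation}
In this notation, $\B$ is \emph{$(\alpha,p)$-wise} if $U_\B(j)\ge\alpha\sum_{s:i_s<j}h^s(p)$, and \emph{$(\gamma,p)$-full} if $U_\B(j)\ge\gamma N_\B(j)$, for all $j$ and all inputs. We allow $\gamma=0$, and every algorithm is $(0,p)$-full.

\section{Optimality Theorem for Static Algorithms}\label{sec:static}

The proof passes through the quantity
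\[
\Phi_\B=\sum_{j=1}^m\bigl(\Delta g_j\,U_\B(j)+\Delta\ell_j\,N_\B(j)\bigr)
=\sum_s\Bigl(\ell_{i_s}+\sum_{j=1}^m\Delta g_j\,u^s_j\Bigr),
\]
which charges the traffic across each level only for the drop of $g$ at that level. We first show that optimality in the evaluation model bounds $\Phi_\A$ by the communication time of any competitor. We then show how to execute $\A$ in time close to $\Phi_\A$.

\begin{lemma}\label{lem:cut}
For every $p$-processor algorithm $\B$, every input and every $1\le j\le m$,
\[
\Phi_\B\le D_\B\qquad\text{and}\qquad g_{j-1}U_\B(j)+\ell_{j-1}N_\B(j)\le D_\B .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:mono}, $\sum_j\Delta g_ju^s_j\le h^s(p)\sum_{j>i_s}\Delta g_j=g_{i_s}h^s(p)$, which gives the first inequality. Only supersteps with $i_s<j$ contribute to the second, and each contributes $g_{j-1}u^s_j+\ell_{j-1}\le g_{i_s}h^s(p)+\ell_{i_s}$.
\end{proof}

For given $0\le\psi^-\le\psi^+<\infty$, consider the following hypotheses.
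\begin{itemize}
\item[(H1)] The class $\cls$ consists of static algorithms, and $\A\in\cls$ is $\beta$-optimal on $M(2^j,\psi p/2^j)$ with respect to $\cls$, for $1\le j\le m$ and $\psi^-\le\psi\le\psi^+$.
\item[(H2)] $\psi^+\ge\rho_0\ge\rho_1\ge\dots\ge\rho_{m-1}\ge\psi^-$.
\end{itemize}
These are the hypotheses of~\cite[Theorem~1]{BPPSS} with wiseness deleted. Our $\psi^-$ and $\psi^+$ are the two bounds imposed there on $\ell_i/g_i$.

\begin{lemma}\label{lem:transfer}
Under \textup{(H1)} and \textup{(H2)}, $\Phi_\A\le 2D_\C/\beta$ for every $p$-processor algorithm $\C\in\cls$.
\end{lemma}

\begin{proof}
The foldings of $\C$ are static and belong to $\cls$, so~\eqref{eq:H} gives
\begin{equation}\label{eq:opt}
\beta\bigl(U_\A(j)+\psi N_\A(j)\bigr)\le U_\C(j)+\psi N_\C(j)
\qquad(\psi^-\le\psi\le\psi^+).
\end{equation}
Let $\epsilon_j=\rho_{j-1}-\rho_j\ge0$ for $j<m$, and $\epsilon_m=0$. Then $\Delta\ell_j=\rho_{j-1}\Delta g_j+\epsilon_jg_j$, whence
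\[
\Phi_\A=\sum_j\Delta g_j\bigl(U_\A(j)+\rho_{j-1}N_\A(j)\bigr)+\sum_j\epsilon_jg_jN_\A(j).
\]
Apply~\eqref{eq:opt} with $\psi=\rho_{j-1}$ in the first sum. If $\psi^+=0$, the second sum vanishes and $\beta\Phi_\A\le\Phi_\C\le D_\C$. Otherwise~\eqref{eq:opt} also gives $\beta N_\A(j)\le N_\C(j)+U_\C(j)/\psi^+$, and therefore
\[
\beta\Phi_\A\le\Phi_\C+\sum_j\frac{\epsilon_j}{\psi^+}\,g_jU_\C(j)\le2D_\C,
\]
by Lemma~\ref{lem:cut} and $\sum_j\epsilon_j\le\psi^+$.
\end{proof}

We now turn to routing. Fix \emph{levels} $k_0<k_1<\dots<k_r\le m$ and a set of messages, each with source and destination in the same $k_0$-cluster but in different $k_r$-clusters. A message has \emph{type} $t$ if its source and destination share a $k_t$-cluster but not a $k_{t+1}$-cluster. A \emph{relay assignment} gives such a message, for each $t<a\le r$, an \emph{exit} $x_a$ in the $k_a$-cluster of its source and an \emph{entry} $y_a$ in the $k_a$-cluster of its destination.

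\begin{lemma}\label{lem:relay}
Let $\lambda_1\le\dots\le\lambda_r$, and suppose that each processor is the exit $x_a$ of at most $\lambda_a$ messages and the entry $y_a$ of at most $\lambda_a$ messages. All messages can be moved from $x_r$ to $y_r$ by one ascending $k_a$-superstep of degree at most $\lambda_{a+1}$ for $a=r-1,\dots,1$, followed by one descending $k_a$-superstep of degree at most $2\lambda_{a+1}$ for $a=0,\dots,r-1$.
\end{lemma}

\begin{proof}
The ascending $k_a$-superstep moves the messages of type less than $a$ from $x_{a+1}$ to $x_a$. After the ascent, a message of type $t$ is at $x_{t+1}$. The descending $k_a$-superstep moves the messages of type $a$ from $x_{a+1}$ to $y_{a+1}$, and those of smaller type from $y_a$ to $y_{a+1}$. All these moves stay within $k_a$-clusters, and the bounds on the degrees follow from those on exits and entries.
\end{proof}

For a single $i$-superstep we drop the superscript $s$ and write
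\[
d_j=\max\{1,\lceil u_j\rceil\}\le u_j+1 .
\]
Take $k_0=i$ and $k_r=m$, so that $x_r$ and $y_r$ are the source and the destination. In a \emph{round-robin} assignment, the messages leaving each $k_a$-cluster are dealt cyclically to its processors, and so are the messages entering it. Lemma~\ref{lem:relay} then holds with $\lambda_a=d_{k_a}$.

Using every level may waste latency, and using too few wastes bandwidth. The \emph{halving protocol} uses a round-robin assignment with the levels
\[
k_0=i,\qquad k_{a+1}=\min\{j:\ g_j\le g_{k_a}/2\},
\]
which end at $k_r=m$ because $g_m=0$. For a static algorithm the assignment depends only on $n$, $p$ and $\bg$. It can be tabulated in advance, or computed by each processor from a simulation on a fixed input, with no communication.

\begin{lemma}\label{lem:halving}
If the $\rho_j$'s are non-increasing, the halving protocol executes an $i$-superstep in time at most
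\[
12\sum_{j=1}^m\Delta g_j\,u_j+6g_i+4\ell_i .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:relay} the time is at most $\sum_{a<r}\bigl(3g_{k_a}(u_{k_{a+1}}+1)+2\ell_{k_a}\bigr)$. By the choice of levels, $\sum_ag_{k_a}\le2g_i$ and $\sum_a\ell_{k_a}\le\rho_i\sum_ag_{k_a}\le2\ell_i$.

For $0\le z<g_0$, let $J(z)=\min\{j:g_j\le z\}$, so that $J(z)=j$ on an interval of length $\Delta g_j$. The intervals $(g_{k_a}/4,\,g_{k_a}/2]$, for $a<r$, are disjoint, and $J(z)\ge k_{a+1}$ on the $a$-th of them. By~\eqref{eq:mono},
\[
\sum_j\Delta g_j\,u_j=\int_0^{g_0}u_{J(z)}\,dz\ \ge\ \frac14\sum_{a<r}g_{k_a}u_{k_{a+1}} .
\]
The three estimates together give the claim.
\end{proof}

\begin{theorem}[Optimality theorem]\label{thm:static}
Assume \textup{(H1)} and \textup{(H2)}, and let $\cls$ be closed under deleting the barriers of silent supersteps. Let $\A$ be $(\gamma,p)$-full, where $\gamma\ge0$ and $\gamma+\psi^+>0$. The execution $\tilde\A$ of $\A$ on \execd\ under the halving protocol satisfies
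\[
D_{\tilde\A}\le\frac1\beta\Bigl(30+\frac{6}{\gamma+\psi^+}\Bigr)D_\C
\]
for every $p$-processor algorithm $\C\in\cls$ and every $n$. In particular, if $\psi^+\ge1$, then $D_{\tilde\A}\le36D_\C/\beta$, with no assumption of wiseness or fullness.
\end{theorem}

\begin{proof}
Let $G_\B=\sum_sg_{i_s}=\sum_j\Delta g_jN_\B(j)$. Summing Lemma~\ref{lem:halving} over the supersteps gives
\begin{equation}\label{eq:sum}
D_{\tilde\A}\le12\Phi_\A+6G_\A .
\end{equation}
We may assume that $\C$ has no silent superstep, since deleting one does not increase $D_\C$. Then $G_\C\le D_\C$. Fullness, Inequality~\eqref{eq:opt} and Lemma~\ref{lem:cut} yield
\[
\beta(\gamma+\psi^+)G_\A
\le\beta\sum_j\Delta g_j\bigl(U_\A(j)+\psi^+N_\A(j)\bigr)
\le\Phi_\C+\psi^+G_\C\le(1+\psi^+)D_\C ,
\]
so that
\begin{equation}\label{eq:G}
G_\A\le\frac1\beta\Bigl(1+\frac1{\gamma+\psi^+}\Bigr)D_\C .
\end{equation}
Substitute~\eqref{eq:G} and Lemma~\ref{lem:transfer} into~\eqref{eq:sum}.
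\end{proof}

The closure condition only prevents a competitor from being penalized in the evaluation model for useless barriers. It is not needed for a comparison with~\cite{BPPSS}. If $\gamma>0$, then $G_\A\le\Phi_\A/\gamma$, and~\eqref{eq:sum} gives the ratio $(24+12/\gamma)/\beta$ for any class satisfying (H1). This removes the factor $\log^2p$ from the second theorem of~\cite{BPPSS}. If $\A$ is $(\alpha,p)$-wise, it is $(\alpha,p)$-full once its silent supersteps are skipped, so the factor of the first theorem is also recovered up to a constant.

The tables of relays can be replaced by random choices when latencies are moderately large.

\begin{corollary}\label{cor:random}
Assume \textup{(H1)}, \textup{(H2)} and $\ell_i\ge g_i\log p$ for all $i$. If the halving protocol draws each exit and entry independently and uniformly from its cluster, then it is online, and it executes $\A$ in expected time at most $48D_\C/\beta$ for every $p$-processor $\C\in\cls$.
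\end{corollary}

\begin{proof}
Let $\lambda_a$ be the largest exit or entry load at levels $k_1,\dots,k_a$. It is the maximum of at most $2pm\le4^m$ variables $Z$, each a sum of independent indicators with $\mathbb E Z\le u_{k_a}$, and hence with $\mathbb E\,2^Z\le e^{u_{k_a}}$. Jensen's inequality gives $\mathbb E\lambda_a\le2u_{k_a}+2m$. An $i$-superstep thus takes expected time at most $\sum_{a<r}(6g_{k_a}u_{k_{a+1}}+8\ell_{k_a})$. By the estimates in the proof of Lemma~\ref{lem:halving} the total is at most $24\Phi_\A$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{Extension to Arbitrary Algorithms}\label{sec:general}

We now design a deterministic online protocol that does not use $\bg$ or $\bl$. The protocol of~\cite{BPPSS} performs a prefix computation at every level, and so spends $O(m^2)$ supersteps on each original one. We group the levels into blocks of geometrically decreasing length, and plan all the moves in a block with a constant number of ranking computations.

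We rely on the existence of sorting networks of depth $O(\log Q)$ on $Q$ wires~\cite{AKS83}. We also use the fact that a sorting network sorts equal-sized sorted blocks of records when every comparator is replaced by a merge-and-split operation~\cite[Section~5.3.4]{Knu98}. In the next two lemmas $k<k'<m$, the $k'$-clusters are called \emph{groups}, and $Q=2^{m-k'}$ is their size. The sequences of labels depend only on $k$, $k'$ and $m$, and the processors need not know the stated bounds on the loads.

\begin{lemma}\label{lem:rank}
Let each processor hold at most $d$ messages, $d\ge1$, each with a key in $\{0,\dots,Q-1\}$. The messages of each $k$-cluster can be numbered consecutively in order of key, with equal keys ordered by the group holding them, using $O(m-k')$ $k'$-supersteps of degree $O(d)$ and one $j$-superstep of degree $1$ for each $k\le j<k'$. In addition, the $\kappa$-th processor of each group learns how many messages of its $k$-cluster have key $\kappa$.
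\end{lemma}

\begin{proof}
Create a record for each message, containing its key, its holder and a serial number. Each group computes its maximum load, pads all its processors to that load with dummy records, and sorts the records with the network above. Adjacent processors compare their boundary keys. The first and last records with key $\kappa$ then report their positions to the $\kappa$-th processor of the group, which thus learns the group's count for $\kappa$.

For $j=k'-1,\dots,k$, each processor exchanges the count of its key in its $(j+1)$-cluster with the corresponding processor of the sibling cluster. Afterwards the $\kappa$-th processor of a group knows the count of $\kappa$ in the whole $k$-cluster and in the preceding groups of that cluster. A prefix sum of the former counts within the group tells it how many messages have smaller keys. It can now send the correct number to the group's first record with key $\kappa$. A segmented broadcast numbers the other records, and one more superstep returns the numbers to the holders. Each operation inside a group takes $O(\log Q)$ supersteps of degree $O(d)$.
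\end{proof}

A message cannot carry a separate number for every level of a block. The next lemma shows that two numbers suffice. The rounding errors that this causes are absorbed by using only the levels at which the load increases.

\begin{lemma}\label{lem:refine}
Let $\delta=k'-k$ satisfy $\delta2^\delta\le Q$, and let $e_{k+1}\le\dots\le e_{k'}$ be positive integers. Consider a $k$-superstep of degree at most $e_{k'}$ in which, for $k<j\le k'$, at most $e_jp/2^j$ messages leave, and at most as many enter, each $j$-cluster. Its messages can be delivered deterministically and online using $O(m-k')$ $k'$-supersteps of degree $O(e_{k'})$ and, for each $k\le j<k'$, $O(1)$ $j$-supersteps of degree $O(e_{j+1})$.
\end{lemma}

\begin{proof}
Messages that stay in their group are delivered by one $k'$-superstep. Consider the other messages of one $k$-cluster. For $k<j\le k'$, let $f_j$ be the least positive integer such that at most $f_jp/2^j$ of them leave, and at most as many enter, each of its $j$-clusters. Then $f_j\le e_j$, and the $f_j$'s are non-decreasing as in~\eqref{eq:mono}. Set $k_0=k$ and $k_r=k'$, and let $k_1<\dots<k_{r-1}$ be the indices $j\in(k,k')$ with $f_j<f_{j+1}$. Then
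\begin{equation}\label{eq:f}
f_{k_a+1}=f_{k_{a+1}}\ge a+1\qquad(0\le a<r).
\end{equation}

\emph{Finding the levels.} Give each message the key $(b,Y)$, where $b\in[k,k')$ is the number of leading bits common to its source and destination, and $Y$ is its destination group. There are $\delta2^\delta\le Q$ keys. By Lemma~\ref{lem:rank} every group obtains the array of counts $c(b,Y)$, one entry per processor. The number of messages entering a $j$-cluster $\Gamma$ is $\sum_{b<j}\sum_{Y\subseteq\Gamma}c(b,Y)$. The group takes prefix sums over $b$. Then, in all rows in parallel, it sums over each cluster and maximizes over the clusters along a binary tree. Leaving messages are counted in the same way, with source groups in the keys. One processor of the group collects the resulting $2\delta$ values one at a time, and broadcasts the set of levels as a $\delta$-bit word. Since $\delta\le\log Q$, the work on the arrays takes $O(\log Q)$ $k'$-supersteps of constant degree.

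\emph{Choosing the relays.} Every source now knows the types of its messages. Apply Lemma~\ref{lem:rank} twice more: with the type as key, obtaining numbers $z$, and with the lexicographically ordered pair (type, destination group) as key, obtaining numbers $z'$. Let the exit $x_a$ have position $z\bmod(p/2^{k_a})$ in its cluster, and the entry $y_a$ position $z'\bmod(p/2^{k_a})$. A message carries its source, its destination, $z$ and $z'$, which determine its route.

The messages leaving a $k_a$-cluster are exactly those of types $0,\dots,a-1$ that originate in it. Their numbers $z$ therefore form at most $a$ intervals, of total length at most $f_{k_a}p/2^{k_a}$. Hence a processor is the exit $x_a$ of at most $f_{k_a}+a\le2f_{k_a}$ messages, by~\eqref{eq:f}. The same argument applies to the entries and $z'$.

\emph{Routing.} One $k'$-superstep takes the messages to $x_r$. Lemma~\ref{lem:relay}, with $\lambda_a=2f_{k_a}$, takes them to $y_r$, and one more $k'$-superstep delivers them. By~\eqref{eq:f}, the $k_a$-supersteps with $a<r$ have degree at most $4f_{k_a+1}\le4e_{k_a+1}$. Different $k$-clusters may select different levels. All of them therefore run through the labels $k'-1,\dots,k+1,k,k+1,\dots,k'-1$, and each sends nothing at the labels that it has not selected.
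\end{proof}

Define $K_0=0$ and $K_{b+1}=K_b+\lceil(m-K_b)/4\rceil$, until $m$ is reached. For $0\le j<m$, let $c_j=m-j$ if $j$ is one of the $K_b$'s, and $c_j=1$ otherwise. Since $m-K_{b+1}\le\frac34(m-K_b)$,
\begin{equation}\label{eq:c}
\sum_{j=0}^{m-1}c_j\le5m .
\end{equation}

\begin{lemma}\label{lem:block}
There is a deterministic online protocol, independent of $\bg$ and $\bl$, that executes an $i$-superstep using, for each $i\le j<m$, $O(c_j)$ $j$-supersteps of degree $O(d_{j+1})$. Its sequence of labels depends only on $i$ and $p$.
\end{lemma}

\begin{proof}
We simulate the supersteps of Lemma~\ref{lem:relay} for a round-robin assignment, taking as levels $i$ and the $K_b$'s greater than $i$. Let $k<k'$ be consecutive levels. If $k'=m$, then $k=m-1$. In this case the two processors of a $k$-cluster fix the exits by exchanging their counts, the entries at level $m$ are the destinations, and the supersteps are performed directly.

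Let $k'<m$ and $\delta=k'-k$. Then $\delta2^\delta\le2^{m-k'}$. This is clear for $\delta=1$, and for $\delta\ge2$ it follows from $m-k'\ge3\delta-3\ge2\delta-1$.

The relays are computed by Lemma~\ref{lem:rank} just before they are needed, when every processor holds at most $2d_{k'}$ of the messages to be moved. Before the ascending $k$-superstep, we number the messages leaving each $k$-cluster, using a single key, and reduce the numbers modulo $p/2^k$. Before the descending $k$-superstep, all messages entering a given $k'$-cluster are in the $k$-cluster that contains it. We number them with the destination $k'$-cluster as key, and reduce modulo $p/2^{k'}$. Both assignments are round-robin.

Each of these supersteps is then executed by Lemma~\ref{lem:refine} with $e_j=2d_j$. Its degree is at most $2d_{k'}$, as required. To check the other condition, let $\Gamma$ be a $j$-cluster with $k<j\le k'$, and consider the moves that cross its boundary in a given direction. At most $d_j|\Gamma|$ of them have a relay of level $k$ as their endpoint in $\Gamma$. For each of the others that endpoint is a relay of level $k'$, which lies in the same $k'$-cluster as the original source (for a move out of $\Gamma$) or destination (for a move into $\Gamma$). The other original endpoint is either outside the $k$-cluster, or in the same $k'$-cluster as the other end of the move. The original message therefore crosses the boundary of $\Gamma$ in the same direction, and there are at most $d_j|\Gamma|$ such messages.

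The pair $k,k'$ thus contributes $O(1)$ $j$-supersteps of degree $O(d_{j+1})$ for each $k\le j<k'$, and $O(m-k')=O(c_{k'})$ $k'$-supersteps of degree $O(d_{k'})=O(d_{k'+1})$.
\end{proof}

We call this the \emph{block protocol}. In the next theorem neither $\A$ nor its competitors need be static, and the ratios $\rho_i$ may come in any order.

\begin{theorem}\label{thm:general}
Let $\A\in\cls$ be $\beta$-optimal on $M(2^j,\rho_{j-1}p/2^j)$ with respect to $\cls$, for $1\le j\le m$. Let $\A$ be $(\gamma,p)$-full with $\gamma\ge0$, let $\rho=\min_i\rho_i$, and assume $\gamma+\rho>0$. The execution $\hat\A$ of $\A$ on \execd\ under the block protocol satisfies
\[
D_{\hat\A}=O\Bigl(\frac{\log p}{\beta}\Bigl(1+\frac1{\gamma+\rho}\Bigr)\Bigr)D_\C
\]
for every $p$-processor algorithm $\C\in\cls$ and every $n$. In particular, if $\ell_i\ge g_i$ for all $i$, the ratio is $O((\log p)/\beta)$ with no assumption on $\A$ other than its optimality.
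\end{theorem}

\begin{proof}
Fix an input of $\A$ and an index $j$. By optimality and~\eqref{eq:H}, there is an input of $\C$ of the same size, possibly depending on $j$, on which
\[
\beta\bigl(g_{j-1}U_\A(j)+\ell_{j-1}N_\A(j)\bigr)\le g_{j-1}U_\C(j)+\ell_{j-1}N_\C(j)\le D_\C .
\]
The last step is Lemma~\ref{lem:cut}. Since $(\gamma+\rho)g_{j-1}N_\A(j)\le g_{j-1}U_\A(j)+\ell_{j-1}N_\A(j)$, we obtain
\begin{equation}\label{eq:E}
E_j:=g_{j-1}\bigl(U_\A(j)+N_\A(j)\bigr)+\ell_{j-1}N_\A(j)\le\frac1\beta\Bigl(1+\frac1{\gamma+\rho}\Bigr)D_\C .
\end{equation}
By Lemma~\ref{lem:block}, the time of $\hat\A$ on this input is at most a constant times
\[
\sum_s\sum_{j>i_s}c_{j-1}\bigl(g_{j-1}(u^s_j+1)+\ell_{j-1}\bigr)=\sum_{j=1}^mc_{j-1}E_j .
\]
Now apply~\eqref{eq:c} and~\eqref{eq:E}.
\end{proof}

For a static algorithm the rerouting can be made independent of $p$ as well, so that the result is again network-oblivious. On machines whose $g_i$'s decrease geometrically, its loss is constant.

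\begin{corollary}\label{cor:oblivious}
Every static network-oblivious algorithm $\A$ can be rerouted into a single static network-oblivious algorithm $\bar\A$ whose folding on any $p$ processors satisfies the following, for every $p$-processor $\C\in\cls$.
\begin{enumerate}
\item Under the hypotheses of Theorem~\ref{thm:general}, $D_{\bar\A}\le\frac{3\log p}{\beta}\bigl(1+\frac1{\gamma+\rho}\bigr)D_\C$.
\item Under the hypotheses of Theorem~\ref{thm:static}, if $g_{i+1}\le\theta g_i$ for some $\theta<1$ and all $i$, then $D_{\bar\A}\le\frac{3}{(1-\theta)\beta}\bigl(3+\frac1{\gamma+\psi^+}\bigr)D_\C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:relay} on $M(v)$, $v=v(n)$, to each $i$-superstep, using all levels $i,\dots,\log v$. Assign the $z$-th message leaving (entering) a $j$-cluster to the position obtained by reversing the $\log v-j$ low-order bits of $z$. For $j\le m$, the processor of $M(p)$ that simulates this position is determined bijectively by $z\bmod2^{m-j}$. Every folding is therefore a round-robin routing with levels $i,\dots,m$, and spends time at most $3\sum_{j>i}(g_{j-1}(u_j+1)+\ell_{j-1})$ on the superstep. Thus $D_{\bar\A}\le3\sum_jE_j$, and~\eqref{eq:E} gives the first claim.

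In the second case $g_{j-1}\le\Delta g_j/(1-\theta)$ and, by (H2), $\ell_{j-1}\le\Delta\ell_j/(1-\theta)$. Hence $D_{\bar\A}\le3(\Phi_\A+G_\A)/(1-\theta)$, and we conclude by Lemma~\ref{lem:transfer} and~\eqref{eq:G}.
\end{proof}

\section{Limitations of Optimality Theorems}\label{sec:limits}

We now show that the constant loss of Theorem~\ref{thm:static} cannot be combined with the generality of Theorem~\ref{thm:general}. The examples are \emph{transport problems}: distinct indivisible items must travel between prescribed processors, and each message serves at most one item. On smaller machines the prescribed processors are folded. Each construction describes one input size, with $v(n)=p$. Unless stated otherwise, $\cls$ is the class of all static algorithms for the problem.

First, the term $1/(\gamma+\psi^+)$ in Theorem~\ref{thm:static} is necessary. Let $p\ge4$, let $\tau$ divide $p/2$, and let $\A$ send $p/2$ items from $\mathrm P_0$ to $\mathrm P_{p/2}$ in $\tau$ equal batches. Then $U_\A(j)=2^{j-1}$, which is the least possible, and $N_\A(j)=\tau$. So we may take $\gamma=\psi^+=1/\tau$, $\psi^-=0$ and $\beta=1/2$. Let $g_0=p$, $g_i=1$ for $0<i<m$, and $\bl=\boldsymbol 0$. Every protocol executes $\A$ in time at least $\tau p$. Spreading the items over one half of the machine, sending them across and gathering them takes time at most $2p$. The ratio is at least $\tau/2=1/(\gamma+\psi^+)$.

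The next theorem considers, one at a time, ignorance of the parameters, non-monotone ratios $\rho_i$, and non-static competitors.

\begin{theorem}\label{thm:lower}
Let $2\le r\le\log p$. For each statement below there is a transport problem with a static network-oblivious algorithm $\A$ that is $1/2$-optimal on $M(2^j,\sigma)$, for all $1\le j\le m$ and all $\sigma\ge0$, such that the statement holds. All the machines have $\ell_i\ge g_i$ and $g_0/g_{m-1}\le r^{2r}$.
\begin{enumerate}
\item There are two machines, each with constant $\rho_i$, such that every algorithm independent of $\bg$ and $\bl$ is slower than some member of $\cls$ by a factor at least $r/2$ on one of them.
\item There is a machine with constant $\ell_i$ on which $\A$, under every protocol, is slower than some member of $\cls$ by a factor at least $r/3$.
\item With $\cls$ the class of all algorithms, static or not, there is a machine with $\bl=\bg$ on which $\A$, under every protocol, is slower than some member of $\cls$ by a factor at least $r/2$.
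\end{enumerate}
\end{theorem}

\begin{proof}
Let $x^{(t)}$ be the processor obtained from $x$ by flipping the $(t+1)$-th leading bit of its index. For an integer $L\ge2$, let $R(L)$ be the pattern in which every $x$ sends $L^t$ items to $x^{(t)}$, for each $0\le t<r$. Let $g^L_i=L^{\max\{r-1-i,0\}}$. Consider any sequence of supersteps that delivers $R(L)$, and let $F^i$ be the total degree of its $i$-supersteps. Counting the items that leave a $(j+1)$-cluster gives
\begin{equation}\label{eq:R}
\sum_{i\le j}F^i\ge\sum_{t\le j}L^t\qquad(0\le j<r).
\end{equation}
Suppose that there are fewer than $r$ supersteps. Then some label $j<r$ is unused, and $j\ne0$ by~\eqref{eq:R}. It follows that $\sum_{i<j}F^i\ge L^j$, while $g^L_{j-1}=L^{r-j}$. Thus
\begin{equation}\label{eq:dich}
\text{either there are at least $r$ supersteps, or}\quad\sum_ig^L_iF^i\ge L^r .
\end{equation}

(1) Let $L=r^2$. The problem is to deliver $R(L)$, and $\A$ does so in one $0$-superstep. In every folding it uses one superstep and sends only items that must be sent, so it is $1$-optimal. The first machine has $g_i=1$ and $\ell_i=L^r$, and on it $\A$ takes time at most $2L^r$. The second has $g_i=\ell_i=g^L_i$. On it, using one $t$-superstep of degree $L^t$ for each $t<r$ takes time at most $2rL^{r-1}=2L^r/r$. By~\eqref{eq:dich}, an algorithm that behaves identically on the two machines takes time at least $rL^r$ on the first or at least $L^r$ on the second.

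(2) Let $L=r^2$. Every $x$ has $rL^t$ items for $x^{(t)}$, for each $1\le t<r$, and one token that must make $r$ consecutive one-way trips between $x$ and $x^{(0)}$. Algorithm $\A$ consists of $r$ $0$-supersteps with pattern $R(L)$. The tokens force $r$ $0$-supersteps in any algorithm, and in every folding all processors of $\A$ send the same, least possible, number of messages. So $\A$ is $1$-optimal. Let $g_i=g^L_i$ and $\ell_i=L^r/r$. By~\eqref{eq:dich}, every protocol spends at least $L^r$ on each superstep of $\A$, hence $rL^r$ in all. A competitor moves the tokens in $r$ $0$-supersteps of degree $1$, and the other items in one $t$-superstep of degree $rL^t$ for each $1\le t<r$. Its time is $r^2L^{r-1}+(2r-1)L^r/r\le3L^r$.

(3) Let $L=2$. The input consists of the items of $R(2)$ and an index $t<r$ known to all processors, and only the items going from each $x$ to $x^{(t)}$ have to be delivered. Algorithm $\A$ ignores $t$ and delivers all of $R(2)$ in one $0$-superstep. With $j'=\min\{j,r\}$, its cost on $M(2^j,\sigma)$ is $(2^{j'}-1)p/2^j+\sigma$. Every algorithm pays at least $2^{j'-1}p/2^j+\sigma$ when $t=j'-1$, so $\A$ is $1/2$-optimal. Let $g_i=\ell_i=g^L_i$. A competitor that performs a single $t$-superstep takes time at most $2^r$. By~\eqref{eq:R} and summation by parts, delivering $R(2)$ takes time at least $\sum_{t<r}g_t2^t=r2^{r-1}$.
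\end{proof}

With $r=\log p$, each of the three statements shows that the factor $\log p$ in Theorem~\ref{thm:general} is optimal. With $r=\Theta(\log p/\log\log p)$, they give a loss of that order even on machines with $g_0/g_{m-1}\le p$.

It remains to consider the advance knowledge of the pattern used by the halving protocol. A deterministic protocol cannot do without it, even if it knows the machine.

\begin{theorem}\label{thm:online}
For every sufficiently large $p$ there is a machine with $\bl=\bg$ with the following property. For every deterministic online protocol there is a transport problem with a static algorithm that is $1$-optimal on every $M(2^j,\sigma)$, but whose execution under the protocol is slower than some member of $\cls$ by a factor $\Omega(\log p/\log\log p)$.
\end{theorem}

\begin{proof}
Let $q$ be the power of two with $m^2\le q<2m^2$, and call the clusters of $q$ processors \emph{groups}. Call a superstep \emph{outer} if its label is less than $m-\log q$. Let $g_i=\ell_i=q$ for these labels and $g_i=\ell_i=1$ for the others. Let $X$ be a nonempty set of at most $q$ processors in the upper half of the machine. The problem for $X$ is to send one fixed item from each member of $X$ to $\mathrm P_0$, and doing so in one superstep is $1$-optimal in the evaluation model. Sending the items to distinct processors in the group of $\mathrm P_0$ and then gathering them takes time at most $4q$.

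Suppose that the protocol takes time at most $q\tau$ for every $X$, where $\tau<m$ is a positive integer. It suffices to prove that $\tau=\Omega(m/\log m)$. There are at most $\tau$ outer supersteps, each of degree less than $\tau$; for the analysis we append silent ones to have exactly $\tau$. The \emph{state} of a group at time $t$ consists of its intersection with $X$ and the messages that it has received from other groups in the first $t$ outer supersteps. It determines what the group sends in the next outer superstep. Say that a processor $x$ of the upper half \emph{affects} a group at time $t$ on $X$ if this state differs between $X$ and $X\cup\{x\}$. Let $a_t$ be the largest number of processors affecting one group at time $t$, over all $X$ with $1\le|X|\le1+(\tau-t)\tau$. All the sets involved have size at most $\tau^2+2\le q$. We have $a_0\le q$ and, by considering the group of $\mathrm P_0$, $a_\tau\ge p/2-1$.

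We claim that $a_{t+1}\le4q\tau^2a_t$. Fix a group $\Gamma$ and a set $X$ allowed at time $t+1$. At most $q\tau$ groups send to $\Gamma$ in outer superstep $t+1$ on $X$. So at most $(q\tau+1)a_t$ processors affect $\Gamma$ or one of these groups at time $t$. Any other $x$ that affects $\Gamma$ at time $t+1$ causes a new group $\Gamma_x$ to send a message to some processor $y\in\Gamma$. In particular, $x$ affects $\Gamma_x$ at time $t$.

Fix $y$, let $Z$ be the set of these $x$, and suppose that $|Z|>2\tau^2a_t$. Draw $x_1,\dots,x_\tau$ independently and uniformly from $Z$. Two given draws have the same group $\Gamma_x$ with probability at most $a_t/|Z|$. For a given $b$, start from $X\cup\{x_b\}$ and add the other draws one at a time. Each intermediate set is allowed at time $t$, so each addition changes the state of $\Gamma_{x_b}$ at time $t$ with probability at most $a_t/|Z|$. There are fewer than $2\tau^2$ events of these two kinds, so for some outcome none occurs. Then, on $X\cup\{x_1,\dots,x_\tau\}$, $\tau$ distinct groups send to $y$ in one superstep, which is a contradiction. Hence $a_{t+1}\le(q\tau+1+2q\tau^2)a_t\le4q\tau^2a_t$.

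It follows that $p/2-1\le q(4q\tau^2)^\tau\le(8m^4)^{\tau+1}$, and so $\tau=\Omega(m/\log m)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined, up to constant factors, how much optimality is lost in passing from the evaluation model to the D-BSP when a barrier costs at least as much as a message. The loss is $\Theta(1)$ for static algorithms on the machines considered in~\cite{BPPSS}, if the routes may depend on the bandwidths. It is $\Theta(\log p)$ if the algorithms are arbitrary, or the ratios $\ell_i/g_i$ are not monotone, or the routing ignores the parameters, and it remains $\Theta(\log p)$ when all three happen together. Wiseness and fullness play no role in either bound.

Some questions remain. For deterministic online protocols that know the machine and compete against static algorithms, Theorems~\ref{thm:general} and~\ref{thm:online} differ by a factor $\log\log p$. We do not know the best loss of randomized online protocols when $\ell_i<g_i\log p$. Finally, the block protocol inherits the large constants of the sorting networks of~\cite{AKS83}, and our bounds, like those of~\cite{BPPSS}, concern communication only. A practical protocol with the same guarantee and little local work would be of interest.

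\begin{thebibliography}{99}

\bibitem{AKS83} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica}, 3:1--19, 1983.

\bibitem{BPP07} G.~Bilardi, A.~Pietracaprina, and G.~Pucci. Decomposable BSP: A bandwidth-latency model for parallel and hierarchical computation. In \emph{Handbook of Parallel Computing: Models, Algorithms and Applications}. CRC Press, 2007.

\bibitem{BPPSS} G.~Bilardi, A.~Pietracaprina, G.~Pucci, M.~Scquizzato, and F.~Silvestri. Network-oblivious algorithms. \emph{J.~ACM}, 63(1), 2016. Statements and numbering are quoted from arXiv:1404.3318.

\bibitem{BPPS07} G.~Bilardi, A.~Pietracaprina, G.~Pucci, and F.~Silvestri. Network-oblivious algorithms. In \emph{Proc.\ 21st IPDPS}, 2007.

\bibitem{CRSB13} R.~A. Chowdhury, V.~Ramachandran, F.~Silvestri, and B.~Blakeley. Oblivious algorithms for multicores and networks of processors. \emph{J.~Parallel Distrib.\ Comput.}, 73:911--925, 2013.

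\bibitem{CDR86} S.~Cook, C.~Dwork, and R.~Reischuk. Upper and lower time bounds for parallel random access machines without simultaneous writes. \emph{SIAM J.~Comput.}, 15(1):87--97, 1986.

\bibitem{TK96} P.~de~la Torre and C.~P. Kruskal. Submachine locality in the bulk synchronous setting. In \emph{Proc.\ Euro-Par}, 1996.

\bibitem{FLPR12} M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran. Cache-oblivious algorithms. \emph{ACM Trans.\ Algorithms}, 8(1), 2012.

\bibitem{HKB20} X.~Hu, P.~Koutris, and S.~Blanas. Algorithms for a topology-aware massively parallel computation model. arXiv:2009.11463, 2020.

\bibitem{Knu98} D.~E. Knuth. \emph{The Art of Computer Programming, Volume 3: Sorting and Searching}. Addison-Wesley, second edition, 1998.

\bibitem{Lei85} C.~E. Leiserson. Fat-trees: Universal networks for hardware-efficient supercomputing. \emph{IEEE Trans.\ Comput.}, C-34(10):892--901, 1985.

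\bibitem{MR98} P.~D. MacKenzie and V.~Ramachandran. Computational bounds for fundamental problems on general-purpose parallel models. In \emph{Proc.\ 10th SPAA}, 1998.

\bibitem{MMVW97} B.~M. Maggs, F.~Meyer auf~der Heide, B.~V\"ocking, and M.~Westermann. Exploiting locality for data management in systems of limited bandwidth. In \emph{Proc.\ 38th FOCS}, 1997.

\bibitem{Rac02} H.~R\"acke. Minimizing congestion in general networks. In \emph{Proc.\ 43rd FOCS}, 2002.

\bibitem{Val90} L.~G. Valiant. A bridging model for parallel computation. \emph{Commun.\ ACM}, 33(8):103--111, 1990.

\bibitem{VB81} L.~G. Valiant and G.~J. Brebner. Universal schemes for parallel communication. In \emph{Proc.\ 13th STOC}, 1981.

\end{thebibliography}

\end{document}
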